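\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremIntro}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bl}{\square}
\newcommand{\hs}{{\#}}
\newcommand{\PRF}{\mathbf{PRF}}

\begin{document}

\title{Computable functions from a horseshoe and two shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez-Prieto, Miranda and Peralta-Salas showed that every partial recursive function is the reaching function of a volume-preserving flow on a clean bordism between two disks. We give a short proof in which no machine is simulated. The bordism is an explicit solid torus in $\RR^3$, the same for all functions, and the function enters only through two shears of the plane. We also prove the converse under two provisos, and show that it is false without either of them.
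\end{abstract}

\maketitle

\section{Introduction}

Smooth dynamical systems can carry out any algorithm, and the usual way to see this is to make them imitate a Turing machine one step at a time. In their Topological Kleene Field Theory, Gonz\'alez-Prieto, Miranda and Peralta-Salas \cite{GMP} obtain more: a flow that receives $n$ on one boundary disk of a $3$-manifold and delivers $f(n)$ on another, in a single passage. The purpose of this article is to show that no machine has to be imitated for this.

The setting is as follows. A copy of $\NN^2$ is placed in each boundary disk of a bordism $W$. Following a vector field $X$ from entrance to exit gives a partial map $\psi_{(W,X)}:\NN^2\dashrightarrow\NN^2$. Since this map is injective, the second coordinate is set aside for auxiliary data. The \emph{reaching function} $Z_0(W,X)$ takes the value $n'$ at $n$ when the whole line $\{n\}\times\NN$ is sent into $\{n'\}\times\NN$.

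\subsection*{Related work}
Moore \cite{Moore} represented Turing machines by piecewise affine maps of a square, and these maps were extended to area-preserving diffeomorphisms in \cite{CMPP}. The proof in \cite{GMP}, surveyed in \cite{GMP2}, makes a machine reversible by Bennett's theorem \cite{Bennett} and reduces it to one tape. It then thickens the state graph into a manifold and extends the field by means of a vector potential. The recent realization of computable functions by Reeb flows \cite{CGM} also starts from a reversible machine and attaches one handle for each transition.

Our argument combines several older ideas. The horseshoe is Smale's \cite{Smale}, and amplifying a tiny perturbation near a saddle is a standard device of homoclinic theory \cite{PT}. Storing a recursively enumerable set in a series of small bumps is familiar from computable analysis \cite{PR}. Cardona \cite{Cardona} uses a translation to write a long string on a tape in one step. Keeping the input so as to make a function injective goes back to \cite{Bennett}. Our solid torus is in the spirit of the plugs of Wilson \cite{Wilson} and G.~Kuperberg \cite{Kuperberg}.

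\subsection*{Main result}
We prove the main theorem of \cite{GMP} in the following form.

\begin{theoremIntro}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Every partial recursive $f:\NN\dashrightarrow\NN$ equals $Z_0(W,X)$ for a clean dynamical bordism between standard disks with $X$ volume-preserving.
\item[(b)] Conversely, $\psi_{(W,X)}$ is partial recursive for every clean dynamical bordism. So is $Z_0(W,X)$, provided that the second coordinate is auxiliary, that is, does not influence the result.
\item[(c)] There is a monoidal category of clean dynamical bordisms on which $Z_0$ is a full monoidal functor onto the category of partial recursive functions. It becomes an equivalence once bordisms with the same reaching function are identified.
\end{enumerate}
\end{theoremIntro}

Part (a) holds with the definitions exactly as printed in \cite{GMP}, and (c) is the sense in which the equivalence of categories is understood in \cite[\S5]{GMP}. Part (b) carries two provisos that \cite{GMP} leaves implicit. One is the condition on the second coordinate. The other, included in our definition of cleanness, is that the computation takes place in computably glued pieces. We do not prove the converse without them, because it is then false (Remarks \ref{rem:printed} and \ref{rem:aux}).

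We deduce (a) from a stronger statement.

\begin{theoremIntro}\label{thm:torus}
There is a solid torus $W\subset\RR^3$ with the following property. For every injective partial recursive $\psi:\NN^2\dashrightarrow\NN^2$ there is a divergence-free field $X$, with exactly two zeros, such that $(W,X)$ is a clean dynamical bordism between standard disks and $\psi_{(W,X)}=\psi$. The orbits of the points of $\NN^2$ outside the domain of $\psi$ never leave $W$.
\end{theoremIntro}

Indeed, take $\psi(n,m)=(f(n),\langle n,m\rangle)$, where $\langle\cdot,\cdot\rangle:\NN^2\to\NN$ is a computable bijection. Then $Z_0(W,X)=f$.

\subsection*{Sketch of the proof}
A horseshoe with four branches moves a head to the right along a tape. It passes over the input and then runs through blank cells. Enumerate the graph of $\psi$. If the input appears at stage $i$, then at the $i$-th blank a shear writes the output far ahead of the head. When the head gets there, a second shear erases the input, which now lies far behind. Distant cells are remote digits, so both shears are sums of very small bumps and hence smooth. Thus $\psi$ is a first return map. The flow of a cubic stream function, with a single eddy, turns this first return map into a passage from entrance to exit.

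\subsection*{Implications}
The topology of the bordism need not grow with the function. The state graph of a three-symbol Turing machine with one halting state and $k\geq1$ other states has $3k$ edges, so its first Betti number is at least $2k$, whereas $b_1(W)=1$. For such machines, this answers affirmatively the question in \cite[\S6]{GMP} of whether a clean bordism can have smaller first Betti number than every machine for the same function.

\section{Partial recursive functions}

The construction needs one fact from computability theory.

\begin{lemma}\label{lem:list}
Let $\psi:\NN^2\dashrightarrow\NN^2$ be partial recursive. There are a decidable set $\Gamma$ of positive integers and a computable bijection $i\mapsto\big((n_i,m_i),(n_i',m_i')\big)$ from $\Gamma$ onto the graph of $\psi$.
\end{lemma}

\begin{proof}
By Kleene's normal form theorem \cite[\S63]{Kleene}, there are a decidable predicate $\tau$ and a total computable $U$ such that $\psi(p)$ is defined exactly when $\tau(p,z)$ holds for some $z$, and then equals $U(z)$ for the least such $z$. Let $\Gamma$ consist of the code numbers of the pairs $(p,z)$ with this least $z$.
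\end{proof}

We identify a natural number with its binary word, written with the least significant digit first, and $0$ with the empty word $\varnothing$. The length of a word $w$ is $|w|$ and its reversal is $\overline w$.

\section{Dynamical computation}

\subsection{Bordisms and reaching functions}
We recall the notions of \cite[\S3]{GMP}. For a binary word $w=w_1\cdots w_\ell$ put
\[
\kappa(w)=2\sum_{j=1}^{\ell}(2w_j-1)\,3^{-j}\in I=[-1,1].
\]
The \emph{standard disk} is the disk $\DD\subset\RR^2$ of radius $2$, with \emph{marked points} $(\kappa(n),\kappa(m))$ for $(n,m)\in\NN^2$.

A \emph{dynamical bordism} $(W,X)$ is a compact manifold with corners together with a smooth vector field that points inwards along the incoming boundary, outwards along the outgoing boundary, and is tangent to the remaining boundary. We set $\psi_{(W,X)}(p)=q$ if the orbit of the marked point $p$ exits at the marked point $q$. The function $Z_0(W,X)$ is obtained from $\psi_{(W,X)}$ as in the introduction. We say that \emph{the second coordinate is auxiliary} if neither the existence of $\psi_{(W,X)}(n,m)$ nor its first coordinate depends on $m$. This is the meaning announced in \cite[Remark 3.7]{GMP}.

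Time parametrizations play no role. Multiplying $X$ by a positive function, and dividing the volume form by it, changes neither the orbits nor the invariance of the volume.

\subsection{Clean bordisms}
Inside a bordism, we allow the marked points of a cross-section to be any numbered countable subset. A map between cross-sections is \emph{computable} if the partial map that it induces between their marked points is partial recursive. A \emph{basic bordism} is a cylinder $D\times[0,1]$ with the field generated by an isotopy from the identity to a computable diffeomorphism of $D$.

\begin{definition}\label{def:clean}
A dynamical bordism $(W,X)$ is \emph{clean} if the following hold.
\begin{enumerate}
\item[(C1)] $W$ deformation retracts onto a CW-subcomplex $\widetilde W$, the \emph{skeleton}, obtained by gluing finitely many basic bordisms.
\item[(C2)] The incoming and outgoing boundaries, with their marked points, are among the ends of these basic bordisms. The gluings attach parts of outgoing ends to incoming ends by computable maps. Every orbit from a marked input to a marked output stays in $\widetilde W$ and crosses the ends at marked points.
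\end{enumerate}
\end{definition}

\begin{remark}\label{rem:printed}
The printed definition \cite[Definition 3.5]{GMP} is (C1), where each end is marked by a copy of $\kappa(\NN)^2$ in a square preserved by the diffeomorphism. (The construction in \cite[\S4]{GMP} marks the inner ends by codes of finite tapes, as ours will.) Nothing is required there of the gluing maps, so every flow cylinder qualifies: in flow coordinates it is the basic bordism of the identity. Hence our bordisms are also clean in the printed sense.

For the same reason, the printed definition cannot imply the converse. Let $\pi$ be a non-recursive permutation of $\NN$, and apply Section \ref{sec:proof} to any listing of the graph of $(n,m)\mapsto(\pi(n),m)$. The result is clean in the printed sense and has $Z_0=\pi$. Condition (C2) spells out what is used in the proof of \cite[Theorem 3.12]{GMP}, where the reaching function is assembled from those of the pieces.
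\end{remark}

\subsection{The converse}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Start at a marked input and repeat two steps. First apply the computable map of the current basic bordism, and stop if the result lies on the outgoing boundary. Otherwise run the finitely many gluing maps in parallel, and continue with the first one that answers.

This algorithm follows the orbit, so any answer is correct. If $\psi_{(W,X)}$ is defined at the input, then by (C2) every step succeeds. There are finitely many steps, since the orbit lasts a finite time and the transit times of the cylinders are bounded below. Hence $\psi_{(W,X)}$ is partial recursive.

It follows that the first coordinate of $\psi_{(W,X)}(n,0)$ is a partial recursive function of $n$. This function always extends $Z_0(W,X)$, and equals it if the second coordinate is auxiliary. The argument is the same for any dimension and any number of boundary components.
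\end{proof}

\begin{remark}\label{rem:aux}
The condition on the second coordinate is needed. Let $\psi(n,m)=(n,m)$ if the $n$-th program has not halted on input $n$ after $m$ steps, and leave $\psi(n,m)$ undefined otherwise. For the clean bordism given by Theorem \ref{thm:torus}, the domain of $Z_0$ is the complement of the halting set. So $Z_0$ is not partial recursive.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

In this section we prove Theorem \ref{thm:torus}, and with it Theorem \ref{thm:main}(a). Fix $\psi$ and a listing of its graph as in Lemma \ref{lem:list}.

\subsection{The horseshoe}
Let $J=[-\frac32,\frac32]$. To the four letters $0,\bl,1,\hs$ we assign the contractions
\[
S_0(x)=\frac{x-2}{3},\qquad S_\bl(x)=\frac{x}{27},\qquad S_1(x)=\frac{x+2}{3},\qquad S_\hs(x)=\frac43+\frac{x}{27}.
\]
They send $J$ onto the disjoint intervals
\[
\big[-\tfrac76,-\tfrac16\big],\qquad \big[-\tfrac1{18},\tfrac1{18}\big],\qquad \big[\tfrac16,\tfrac76\big],\qquad \big[\tfrac{23}{18},\tfrac{25}{18}\big],
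\]
which lie in $J_0=[-\frac{25}{18},\frac{25}{18}]\subset\operatorname{int}J$. For a word $w=w_1\cdots w_\ell$ in these letters, put $S_w=S_{w_1}\circ\dots\circ S_{w_\ell}$. The \emph{code} of $w$ is the rational number $[w]=S_w(0)\in J_0$. For binary words, $[w]=\kappa(w)$. Since $[w\bl]=[w]$, we regard every word as followed by infinitely many blanks $\bl$. Let $T$ be the set of codes, and number $T^2$ effectively.

Fix a smooth $\chi:\RR\to[0,1]$ supported in $J$ and equal to $1$ on $J_0$. Distinct words $u$ of the same length have disjoint intervals $S_u(J)$. Therefore
\begin{equation}\label{eq:test}
\chi\big(S_u^{-1}[w]\big)=
\begin{cases}1&\text{if $w\bl\bl\cdots$ begins with $u$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For each letter $a$, let $V_a$ be the strip $S_a(J)\times J$.

\begin{lemma}\label{lem:horseshoe}
There is a compactly supported Hamiltonian diffeomorphism $B$ of $\RR^2$ such that $B(S_a(x),y)=(x,S_a(y))$ for all letters $a$ and all $x,y\in J$. In particular,
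\[
B\big([aw],[w']\big)=\big([w],[aw']\big).
\]
\end{lemma}

\begin{proof}
Translate the four strips horizontally, keeping their order, until their centres are $4$ apart. Stretch each of them to width $3$ by area-preserving diagonal maps about its centre. Translate the strip labelled $a$ vertically until its centre is at height $S_a(0)$, and then horizontally onto $J\times S_a(J)$. The strips remain disjoint throughout. Each moves by area-preserving affine maps, hence by a time-dependent quadratic Hamiltonian. Cut these four Hamiltonians off in disjoint neighbourhoods of the moving strips and add them.
\end{proof}

\subsection{Two shears}
For $i\in\Gamma$ define
\[
u_i=\bl^{\,i}\,\overline{n_i}\,\hs\,m_i,\qquad v_i=\bl^{\,i}\,\overline{m_i'}\,\hs\,n_i',\qquad \ell_i=1+\max(|u_i|,|v_i|),\qquad N_i=i\,\ell_i,
\]
and set
\[
g(y)=\sum_{i\in\Gamma}[\bl^{N_i}v_i]\;\chi\big(S_{u_i\bl}^{-1}(y)\big),\qquad
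h(x)=\sum_{i\in\Gamma}[\bl^{N_i}u_i]\;\chi\big(S_{v_i\bl}^{-1}(x)\big).
\]
In the $i$-th term, the coefficient is at most $\frac32\,27^{-N_i}$ in absolute value and the affine map has slope at most $27^{\ell_i}$. So for $i\geq r$ the $r$-th derivative of this term is bounded by
\[
\tfrac32\,\|\chi^{(r)}\|_\infty\,27^{(r-i)\ell_i}\leq\tfrac32\,\|\chi^{(r)}\|_\infty\,27^{\,r-i}.
\]
Hence $g$ and $h$ are smooth, and $|g|,|h|<\frac12$. The shears
\[
\alpha(x,y)=(x+g(y),\,y),\qquad \beta(x,y)=(x,\,y-h(x))
\]
are the time-one maps of Hamiltonians given, up to sign, by primitives of $g$ and $h$. We multiply these Hamiltonians by a fixed cut-off function equal to $1$ on $[-2,2]^2$. This makes $\alpha$ and $\beta$ compactly supported without changing them on $J^2$.

\begin{lemma}\label{lem:computable}
With $T^2$ as the set of marked points, $\alpha$, $B$ and $\beta$ are computable.
\end{lemma}

\begin{proof}
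For $B$ this is clear. By \eqref{eq:test}, $g([w])$ is zero if $w$ is blank. Otherwise the only term that can contribute is the one whose index $i$ is the number of leading blanks of $w$. Since $\Gamma$ is decidable, $g([w])$ is a rational number that can be computed from $w$. So, given $z\in T^2$, we compute $\alpha(z)$ and search for it in $T^2$. The same applies to $\beta$.
\end{proof}

\begin{proposition}\label{prop:return}
Let $\varphi=\beta\circ B\circ\alpha$. The $\varphi$-orbit of $([\hs n],[m])\in V_\hs$ returns to $V_\hs$ if and only if $\psi(n,m)$ is defined. If $\psi(n,m)=(n',m')$, the first return is at $([\hs n'],[m'])$. Until the return, or forever if there is none, every application of $\alpha$, $B$ or $\beta$ yields a point of $T^2$.
\end{proposition}

\begin{proof}
We write pairs of words instead of their codes. Every word met below is either binary or of the form $\bl^k b\,\hs\, b'$, with $k\geq0$ and $b,b'$ binary. Such a word, followed by blanks, begins with $u_j\bl$ only if it equals $u_j$, and likewise for $v_j$. By \eqref{eq:test}, $\alpha$ therefore moves a pair only if its second word is some $u_j$, and then adds $[\bl^{N_j}v_j]$ to the first coordinate. Similarly, $\beta$ moves a pair only if its first word is some $v_j$, and then subtracts $[\bl^{N_j}u_j]$ from the second coordinate.

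Under $B$ alone, the pair $(\hs n,m)$ goes to $(\varnothing,\overline n\hs m)$ and then through the pairs $(\varnothing,\bl^k\overline n\hs m)$, $k\geq1$. After the first step the first word is binary, so $\beta$ does nothing. The second word equals $u_j$ only when $k=j$ and $(n_j,m_j)=(n,m)$. If $\psi(n,m)$ is undefined, this never happens and the orbit does not return.

Otherwise there is exactly one $i$ with $(n_i,m_i)=(n,m)$, and the orbit is
\begin{align*}
(\hs n,\,m)&\longrightarrow(\varnothing,\,u_i)\overset{\alpha}{\longmapsto}(\bl^{N_i}v_i,\,u_i)\\
&\longrightarrow(v_i,\,\bl^{N_i}u_i)\overset{\beta}{\longmapsto}(v_i,\,\varnothing)\longrightarrow(\hs n',\,m'),
\end{align*}
where the unlabelled arrows are iterates of $B$. We check that no other shear intervenes. A second word that starts with a blank and contains $\hs$ is of the form $\bl^k\overline n\hs m$, and this is a $u_j$ only for $k=j=i$. A first word that starts with a blank and contains $\hs$ is of the form $\bl^k\overline{m'}\hs n'$. This is a $v_j$ only if $k=j$ and $(n_j',m_j')=(n',m')$, which forces $j=i$ because $\psi$ is injective. Finally, the first word begins with $\hs$ only at the two ends of the chain.
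\end{proof}

\subsection{The solid torus}
The line $x=x_0:=\frac{11}{9}$ separates $V_\hs$ from the other three strips. Choose filled ellipses
\[
V_\hs\subset E\subset\{x>x_0\},\qquad V_0\cup V_\bl\cup V_1\subset F\subset\{x<x_0\}.
\]
Fix $R\geq3$ such that the interior of the disk $D_R$ of radius $R$ about the origin contains $E$, $F$ and the supports of the three Hamiltonians. These choices do not depend on $\psi$.

\smallskip\noindent\emph{The manifold.}
On $\RR^3$, with coordinates $(s,t,y)$, consider the functions
\[
P(s)=(s+1)^2(s-2),\qquad c=t^2+P(s),\qquad x=x_0+Rc,\qquad G=R^2-x^2-y^2,
\]
and put
\[
W=\{G\geq0,\ |t|\leq3\},\qquad X_0=-\frac{\partial x}{\partial t}\,\partial_s+\frac{\partial x}{\partial s}\,\partial_t .
\]
The field $X_0$ is divergence-free, and $x$ and $y$ are first integrals of it. The polynomial $P$ increases to $P(-1)=0$, decreases to $P(1)=-4$, and then increases again. So the critical points of $c(s,t)$ are a nondegenerate saddle at $(-1,0)$, where $x=x_0$, and a minimum at $(1,0)$, where $c=-4$. On $W$ we have $-2<c<1$. In particular, $x=\pm R$ are regular values and $\{G=0\}$ is a smooth surface, to which $X_0$ is tangent.

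Consider the three regions
\[
C_\pm=W\cap\{\pm t\geq\tfrac52\},\qquad C=W\cap\{s>1,\ |t|\leq1\}.
\]
On $C_\pm$ we have $c-t^2<-4$, so the equation $P(s)=c-t^2$ has a unique solution, and it satisfies $s<-1$. On $C$ we have $c-t^2>-3$, so it has a unique solution with $s>1$. Hence $(x,y,t)$ are coordinates identifying each region with the product of $D_R$ and an interval. In these coordinates $X_0=\lambda\,\partial_t$ with $\lambda=\partial x/\partial s>0$, and the Euclidean volume is $\lambda^{-1}dx\,dy\,dt$.

Thus $(W,X_0)$ is a dynamical bordism from the disk $t=-3$ to the disk $t=3$. We mark both disks by $\iota(\xi,\eta)=(S_\hs(\xi),\eta)$, so that $(n,m)$ is the point $([\hs n],[m])$. They are standard disks, because a radial diffeomorphism fixing $I^2$ takes the ellipse $\iota^{-1}(D_R)$ onto $\DD$.

\smallskip\noindent\emph{The flow.}
The orbits of $X_0$ lie on the curves $t=\pm\sqrt{c-P(s)}$, with $c$ and $y$ constant.
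\begin{itemize}
\item If $x>x_0$, that is, $c>0$, the curve is a single arc. It runs through $C_-$, $C$ and $C_+$, once each and in this order.
\item If $x<x_0$, the part of the curve in $s>-1$ is an oval around $(1,0)$, and it crosses $C$ once.
\end{itemize}
Therefore a point leaving the top of $C$ in $E$ goes to the exit, and a point leaving it in $F$ comes back to the bottom of $C$. In both cases it keeps its coordinates $(x,y)$.

Define $X$ by replacing $X_0$ on $C$ with $\lambda(\partial_t+Y_t)$. Here $Y_t$ is the time-dependent Hamiltonian field on $D_R$ that performs $\alpha$, $B$ and $\beta$ on the three successive thirds of $[-1,1]$, reparametrized so as to vanish near the ends of each third. Since $\partial_t+Y_t$ preserves $dx\,dy\,dt$, the field $X$ is divergence-free. It equals $X_0$ near $\partial C$, and crossing $C$ now applies $\varphi$.

The orbit of a marked input arrives at the bottom of $C$ at $([\hs n],[m])$. It then circulates, applying $\varphi$ once per turn, and exits at its first return to $V_\hs$. By Proposition \ref{prop:return}, $\psi_{(W,X)}=\psi$, and the inputs outside the domain of $\psi$ circulate forever.

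\smallskip\noindent\emph{Cleanness.}
Let
\[
\widetilde W=C_-\cup C\cup C_+\cup\{(x,y)\in E\}\cup\{(x,y)\in F,\ s>-1\}\subset W.
\]
This is a union of eight flow cylinders: $C_\pm$, the three thirds of $C$, two tubes over $E$ joining $C$ to $C_\pm$, and one tube over $F$ joining the top of $C$ to its bottom. Give $C_\pm$ the marked points of the boundary, and mark the ends of the other six cylinders by the points of $T^2$ that they contain. In the coordinates $(x,y)$, the cylinders induce $\alpha$, $B$, $\beta$ or the identity, and all gluing maps are inclusions. By Lemma \ref{lem:computable} and Proposition \ref{prop:return}, the cylinders are basic bordisms and (C2) holds.

The set $W$ fibres in segments over the planar region $\{|x|\leq R,\ |t|\leq3\}$. This region is an annulus whose inner boundary is the oval $x=-R$, so $W$ is a solid torus. The skeleton $\widetilde W$ is the ball $C$ with one handle and two arms. Both spaces have the homotopy type of a circle, and in both an oval over a point of $F$ generates the fundamental group. So the inclusion is a homotopy equivalence. A compact semialgebraic set has a triangulation compatible with any finite family of semialgebraic subsets \cite[Theorem 9.2.1]{BCR}, so $\widetilde W$ is a subcomplex of $W$. A subcomplex whose inclusion is a homotopy equivalence is a deformation retract \cite[Corollary 0.20]{Hatcher}. This proves (C1).

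\smallskip\noindent\emph{The zeros.}
The introduction of \cite{GMP} also asks for finitely many zeros, whereas $X$ vanishes exactly on the segment $L=W\cap\{(s,t)=(-1,0)\}$. Since $x=x_0$ on $L$, this segment misses $\widetilde W$. Let $\rho(s,t)$ be a cut-off function equal to $1$ near $(-1,0)$, whose support is so small that it misses the projection of $\widetilde W$. Put
\[
A=\rho\cdot(-t,\,s+1,\,0),\qquad Y=\operatorname{curl}(GA)=\nabla G\times A+G\operatorname{curl}A .
\]
The field $Y$ is divergence-free, tangent to $\{G=0\}$ and zero on $\widetilde W$. On the line containing $L$ it equals $2G\,\partial_y$. Hence its $(s,t)$-component is $O(r)$, where $r$ is the distance to this line. As the saddle is nondegenerate, $|X|$ is at least a positive multiple of $r$ on the support of $\rho$. So, for small $\varepsilon>0$, the field $X+\varepsilon Y$ can vanish only on $L$, and there only at the two endpoints, where $G=0$. Replacing $X$ by this field completes the proof of Theorem \ref{thm:torus}. \qed

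\section{Categorical interpretation}

Let $\PRF$ be the category whose objects are the integers $k\geq0$ and whose morphisms are the partial recursive functions $\NN^{\sqcup k}\dashrightarrow\NN^{\sqcup k'}$, where $\NN^{\sqcup k}=\NN\times\{0,\dots,k-1\}$. In \cite[\S5]{GMP}, a \emph{Topological Kleene Field Theory} is a monoidal category $\mathcal B$ of clean bordisms on which $Z_0$ is a full monoidal functor to $\PRF$, surjective on objects. The field is not required to preserve volume. Faithfulness is not required either, as many bordisms compute the same function.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
The objects of $\mathcal B$ are the disjoint unions of standard disks. Its morphisms are the clean bordisms with the following property: for each incoming line $\{n\}\times\NN$, either all its orbits end at marked points of one outgoing line, or none of them exits. This class is closed under disjoint union. It is also closed under gluing, because the skeleta meet along the common disks and the orbits of marked inputs cross these disks at marked points. The map $Z_0$ respects both operations, and by (b) it takes values in $\PRF$.

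It remains to realize a given $f:\NN^{\sqcup k}\dashrightarrow\NN^{\sqcup k'}$. Put $e(n,j)=2^j(2n+1)$, whose binary word is $0^j1n$. Let $Q_k$ be a ball with $k$ incoming standard disks and one outgoing standard disk. Join collars of these disks by $k$ disjoint flow tubes, the $j$-th of which carries the disk of radius $\frac32$ by $(x,y)\mapsto(S_{0^j1}(x),y)$. On marked points this is $(n,m)\mapsto(e(n,j),m)$. The boundary conditions on a vector field are convex, so a partition of unity extends the field to $Q_k$. The collars and tubes form a contractible skeleton.

Now glue three bordisms in succession: $Q_k$, the bordism of Theorem \ref{thm:torus} for the map $(n,m)\mapsto(e\circ f\circ e^{-1}(n),\langle n,m\rangle)$, and $Q_{k'}$ with its field reversed. The orbits of marked inputs stay in the union of the three skeleta. The result is a morphism of $\mathcal B$ with reaching function $f$. Hence $Z_0$ is full, and it becomes faithful after the stated identification.
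\end{proof}

\section{Conclusions}

One loop is enough for a volume-preserving flow to compute any partial recursive function. Each turn performs a finite calculation, and the unbounded search in Kleene's normal form is carried out by the orbit as it circulates. The economy has a price: the finitely many transitions of a machine are replaced by two convergent series of bumps, and the number of turns reflects the position of the input in the listing rather than the running time of an efficient algorithm. It would be interesting to know how far the transit time can be reduced on this fixed solid torus.

\end{document}
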